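\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[bookmarks=false,colorlinks,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\W}{\mathbb{W}_2}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator*{\argmin}{argmin}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[Convergence of iterated Schr\"odinger bridges]{Convergence of iterated Schr\"odinger bridges:\\ rough data and the sharp number of particles}
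\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Move each of $n$ points of $\R^d$ away from its barycentric projection under the same marginal Schr\"odinger bridge at temperature $\eps$, and repeat. This is the dynamics of doubly stochastic self-attention, and it is expected to reproduce the heat flow as $\eps\to0$. We prove this and find the exact number of points required. If $n\eps^{d/2}\to\infty$, the heat flow is reached from any initial configuration after an arbitrarily located cloud is perturbed by noise as small as $e^{-o(1/\eps)}$. If $n\eps^{d/2}$ stays bounded, it is reached from none. No smoothness, positivity or convexity is assumed, and nothing is assumed about the iterates. The results hold in continuous time, for the implicit scheme with step $\eps$, and for the explicit scheme with a step smaller than $\eps$ by a logarithm. The rates are polynomial. Convergence extends to the scheme on measures, for every initial density with finite second moment, and to Fokker-Planck and McKean-Vlasov equations with Lipschitz drift. For the explicit scheme with step exactly $\eps$, we show that convergence is equivalent to convergence of the second moment at the final time. The proofs rest on one observation: a step that fails to diffuse expands volume in the space of configurations.
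\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $\cP_2(\R^d)$ for the probability measures on $\R^d$ with finite second moment, $\W$ for the Wasserstein-$2$ distance and $H(\cdot|\cdot)$ for relative entropy. We identify a measure with its density when it has one, and set $\Ent(\rho)=\int\rho\log\rho$. Let $p_t$ be the density of $N(0,t\Id)$ and let $P_t$ be convolution with $p_t$. The heat flow from $\rho$ is the curve $t\mapsto P_t\rho$.

The Schr\"odinger bridge at temperature $\eps$ from $\rho\in\cP_2(\R^d)$ to itself is
\begin{equation}\label{eq:bridge}
\pi_{\rho,\eps}=\argmin_{\pi}\Big\{\frac12\int|x-y|^2\,d\pi+\eps H(\pi|\rho\otimes\rho)\Big\},
\end{equation}
where $\pi$ ranges over the couplings of $\rho$ with $\rho$. For $(X,Y)\sim\pi_{\rho,\eps}$, the \textbf{barycentric projection} is $\cB_{\rho,\eps}(x)=\E[Y|X=x]$. Put $v_\rho=\Id-\cB_{\rho,\eps}$. For regular densities $v_\rho\approx-\frac\eps2\nabla\log\rho$, which is $\eps$ times the velocity of the heat flow. This suggests an explicit and an implicit scheme. Given $\delta\in(0,1]$, they are
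\begin{align}
\rho_{k+1}&=(\Id+\delta v_{\rho_k})_\#\rho_k,\tag{E}\label{E}\\
\rho_{k}&=(\Id-\delta v_{\rho_{k+1}})_\#\rho_{k+1},\tag{I}\label{I}
\end{align}
and one step stands for time $\tau=\delta\eps$. Agarwal, Harchaoui, Mulcahy and Pal \cite{AHMP} introduced \eqref{E} with $\delta=1$. With $\delta=1$, the scheme \eqref{I} inverts the map $\rho\mapsto(\cB_{\rho,\eps})_\#\rho$, which they proposed for running the heat flow backward.

The attraction of these schemes is that they act on samples. If $\rho$ is the empirical measure of $x=(x_1,\dots,x_n)$, the bridge is described by the doubly stochastic matrix $A(x)$ that Sinkhorn's algorithm computes from $(e^{x_i\cdot x_j/\eps})_{ij}$. Then \eqref{E} and \eqref{I} are the two Euler schemes for
\begin{equation}\label{eq:ode}
\dot x_i=\frac1\eps\Big(x_i-\sum_jA_{ij}(x)x_j\Big),\qquad i=1,\dots,n .
\end{equation}
This is the self-attention dynamics of the Sinkformer of Sander, Ablin, Blondel and Peyr\'e \cite{SABP}, who identified the heat equation as its formal limit.

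Does the limit really hold, and how many particles does it take? There are evident obstructions. Particles that coincide never separate, and particles in a hyperplane never leave it. A periodic array does not move, by symmetry. The velocity barely sees oscillations on scales below $\sqrt\eps$, so the dynamics has no parabolic smoothing with which to keep the iterates away from such states. The convergence theorem in \cite[Theorem 4]{AHMP} assumes uniform regularity of all the iterates. That assumption is checked there only for Gaussian data, and empirical measures never satisfy it.

Our main result answers both questions. Consider \eqref{eq:ode}, or \eqref{I} with any $\delta\le1$, or \eqref{E} with $\delta\le1/(4+8\log n)$. Then the heat flow emerges exactly when
\[
n\eps^{d/2}\to\infty,
\]
that is, when the number of particles within the range of the interaction diverges, however slowly. Theorem \ref{thm:particles} proves sufficiency. It applies to independent samples from a density with finite entropy, and from any density in the case of \eqref{E}. It also applies to arbitrary configurations perturbed by noise of size $e^{-o(1/\eps)}$, and hence to every initial measure in $\cP_2(\R^d)$. For samples from a density with finite entropy and all moments, the choice $\eps=n^{-2/(d+2)}$ gives a $\W$ error of $n^{-1/(d+2)+o(1)}$ beyond the initial sampling error. For comparison, no measure with $n$ atoms approximates a density to better than order $n^{-1/d}$. Theorem \ref{thm:sharp} proves necessity, for all initial configurations and all $\delta\le1$.

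The method also works without particles, and with a drift. Theorem \ref{thm:measures} shows that the schemes on measures converge from every density in $\cP_2(\R^d)$, where in \eqref{E} we need $\delta\le1/(48\log(1/\eps))$. The rate is $\sqrt{\eps\log(1/\eps)}$ when the entropy is finite. Theorem \ref{thm:drift} treats particles that are also moved by a Lipschitz drift, which may depend on time and on the empirical measure. This covers the gradient flow of relative entropy without log-concavity, and many curves that are not gradient flows. Both directions are raised in \cite{AHMP}.

We do not prove unconditional convergence of \eqref{E} with $\delta=1$. For that scheme, Theorem \ref{thm:criterion} replaces the hypotheses of \cite[Theorem 4]{AHMP} by one condition that is necessary and sufficient, for any initial measure: the second moment must be asymptotically correct at the final time. The same theorem bounds the error of a run by a number computed from its first and last iterates.

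Here is the idea of the proofs. Everything is expressed through the \textbf{defect}
\begin{equation}\label{eq:defect}
D(\rho)=d-\frac1\eps\E|X-Y|^2,\qquad (X,Y)\sim\pi_{\rho,\eps}.
\end{equation}
It lies in $[0,d]$, and it plays two roles. First, it bounds the error of a step for every $\rho$, including discrete ones (Lemma \ref{lem:onestep}). Second, it measures instability. We shall see that the divergence of the vector field in \eqref{eq:ode} is at least
\[
\frac n\eps\Big(D-\frac dn\Tr A\Big),
\]
and that $\Tr A$ is at most a constant times the number of occupied cells of diameter $\sqrt\eps$. So when $n\eps^{d/2}$ is large, a trajectory with a defect of order one multiplies volume in $\R^{nd}$ by $e^{cn/\eps}$. But the second moment stays bounded, which confines the trajectories to a set of volume $e^{Cn}$. Therefore very few trajectories can have such a defect. The heat flow estimates use no comparison with a mean-field solution and no Gronwall argument, and this is why they need no regularity.

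\textbf{Discussion on earlier work.}
The approximation of the score by $v_\rho$ for a fixed regular density is studied in \cite{AHMP,AHMP2,Mordant}, and for different marginals in \cite{MP}. The defect is a multiple of the Fisher information at the midpoint of the entropic interpolation, hence of its conserved energy; see \cite{CT} and \cite[Section 2.3]{AHMP}.

Other deterministic particle approximations of the heat equation use a mollified entropy \cite{CCP,CJT,CESW}. The quantitative particle estimate of \cite{CESW} requires exponentially many particles. Agazzi, Bruno, Pasqualotto and Rigollet \cite{ABPR} study the velocity $-\nabla\log(K*\rho)$ for a resolvent kernel $K$. For smooth positive data on closed manifolds they obtain a sharp rate, uniform in time, and on the circle they treat particles under the analogue of our scaling. Their rates are stronger than ours in that setting. Deng, Gangbo and Wang \cite{DGW} reach the analogous scaling in all dimensions for JKO steps of fixed length. These results concern different particle systems and do not apply to \eqref{eq:ode}.

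Several ideas below have precedents. Banerjee, Balasubramanian and Ghosal \cite{BBG} followed the entropy of the joint law of deterministic particles to bound time averages for Stein variational gradient descent. Balasubramanian \cite{Bal} did so for kernel score dynamics, where a self-interaction term also appears. Our volume argument is of this kind. What is specific here is that the entropy production controls the diffusion matrix, and through it the whole trajectory. The symmetrization in Lemma \ref{lem:onestep} is that of Stein's exchangeable pairs. The use of a weak type estimate together with positivity in Theorem \ref{thm:sharp} follows De Philippis and Rindler \cite{DPR}.

\section{The Defect of the Schr\"odinger Bridge}\label{sec:defect}

\subsection{Preliminaries}
Throughout, $0<\eps\le1/2$ and $T>0$ is a fixed horizon. Constants $C$ depend only on $d$ and $T$ unless we say otherwise. We write $\|\cdot\|_{HS}$ for the Hilbert-Schmidt norm, and $\|\nabla^j\varphi\|_\infty$ for the supremum of the operator norm of $\nabla^j\varphi$.

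For $\rho\in\cP_2(\R^d)$, problem \eqref{eq:bridge} has a unique solution. It is the only coupling whose density with respect to $\rho\otimes\rho$ has the form $f(x)g(y)p_\eps(x-y)$ with $f,g>0$ \cite[Theorem 4.2]{Nutz}. By symmetry we may take $f=g$. Thus there is a measure $a$, equivalent to $\rho$, with
\[
\pi_{\rho,\eps}(dx,dy)=p_\eps(x-y)\,a(dx)\,a(dy),\qquad \rho=(P_\eps a)\,a .
\]
Since $\pi_{\rho,\eps}(Q\times Q)\le1$,
\begin{equation}\label{eq:localmass}
a(Q)^2\le e^{1/2}(2\pi\eps)^{d/2}\quad\text{for every Borel set $Q$ of diameter at most $\sqrt\eps$.}
\end{equation}
Hence $P_ta$ is smooth and positive for $t>0$. The conditional law of $Y$ given $X=x$,
\[
\pi_x(dy)=p_\eps(x-y)\,a(dy)/P_\eps a(x),
\]
is then defined for all $x\in\R^d$. Its mean is $\cB_{\rho,\eps}(x)=x+\eps\nabla\log P_\eps a(x)$. We drop the subscripts on $\cB$ and $v$ when they are clear, and define
\[
\Sigma(x)=\frac1\eps\Cov(\pi_x)=\nabla\cB(x),\qquad S(x)=\frac1\eps\int(y-x)(y-x)^\top\pi_x(dy),\qquad V(\rho)=\frac1\eps\E|v(X)|^2 .
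\]
Then $S=\Sigma+vv^\top/\eps$, and so
\begin{equation}\label{eq:traces}
\E\Tr(\Id-S(X))=D,\qquad \E\Tr(\Id-\Sigma(X))=D+V .
\end{equation}
The dilation $x\mapsto x/\sqrt\eps$ takes the bridge at temperature $\eps$ to a bridge at temperature $1$, and preserves $D$, $V$, $S$ and $\Sigma$. We use it to set $\eps=1$ in several proofs.

\subsection{Gaussian Approximation to the Conditional Laws}
The next lemma says that when the single number $D$ is small, $\pi_x$ resembles $N(x,\eps\Id)$ for most $x$. For a positive semidefinite matrix $M$, let
\[
\Psi(M)=\Tr\big[(\Id-M)^2(\Id+M)^{-1}\big].
\]

\begin{lemma}\label{lem:defect}
Let $\rho\in\cP_2(\R^d)$ and $(X,Y)\sim\pi_{\rho,\eps}$.
\begin{itemize}
\item[(1)] $\E\exp(|X-Y|^2/4\eps)\le2^{d/2}$.
\item[(2)] $\E\Psi(S(X))\le D$ and $\E\Psi(\Sigma(X))\le D-V$. In particular $0\le V\le D\le d$.
\item[(3)] Both $D$ and $\E\|\Id-\Sigma(X)\|_{HS}$ are at most $\sqrt{2d(D-V)}$.
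\item[(4)] Call $x$ $L$-sparse if the open ball $B(x,\sqrt\eps)$ contains at most $L$ points of the support of $\rho$. Then $X$ is $L$-sparse with probability at most $C_LD$, where $C_L$ depends only on $d$ and $L$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\eps=1$ and put $r=X-Y$ and $h=P_{1/2}a$. Let $G\sim N(0,\Id)$ be independent of $(X,Y)$, and let $Z=(X+Y+G)/2$ be the midpoint of the Brownian bridge from $X$ to $Y$. The law of $(X,Z,Y)$ is
\[
a(dx)\,p_{1/2}(x-z)\,dz\,p_{1/2}(z-y)\,a(dy).
\]
So $Z$ has density $h^2$, and $X$ and $Y$ are independent and identically distributed given $Z$.

\textbf{Step 1: Proof of (1).} For $\zeta\in\R^d$, completing the square and applying Cauchy-Schwarz gives
\[
\E e^{\zeta\cdot r}=e^{|\zeta|^2/2}\int h(z)h(z-\zeta)\,dz\le e^{|\zeta|^2/2}.
\]
Average over $\zeta\sim N(0,\frac12\Id)$.

\textbf{Step 2: The midpoint identity.} Set $U=2(X-Z)=r-G$ and $U'=2(Y-Z)=-r-G$. Given $Z$, they are independent with common mean $w=\nabla\log h(Z)$. For a bounded measurable field $M$ of symmetric matrices, it follows that
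\begin{equation}\label{eq:midpoint}
\E[w^\top M(Z)w]=\E[U'^\top M(Z)U]=\E[G^\top M(Z)G]-\E[r^\top M(Z)r].
\end{equation}
The choice $M=\Id$ gives
\begin{equation}\label{eq:fisher}
D=\E|w|^2=\int|\nabla h|^2 .
\end{equation}

\textbf{Step 3: Proof of (2) and (3).} We have $w=\E[U'|X,Z]$, and $U$ is a function of $(X,Z)$. Hence
\[
\E[w|X]=-v,\quad \E[U|X]=v,\quad \E[wU^\top|X]=\E[U'U^\top|X]=\Id-S,\quad \E[UU^\top|X]=\Id+S .
\]
Conditionally on $X$, project the coordinates of $w$ in $L^2$ onto the span of the coordinates of $U$. This gives $\E[|w|^2|X]\ge\Psi(S)$. After centering $w$ and $U$, the last two matrices become $\Id-\Sigma$ and $\Id+\Sigma$, and the same projection gives $\E[|w|^2|X]-|v|^2\ge\Psi(\Sigma)$. Taking expectations proves (2).

Let $\lambda_i$ be the eigenvalues of $\Sigma(X)$. By Cauchy-Schwarz and \eqref{eq:traces},
\[
\E\sum_i|1-\lambda_i|\le\big(\E\Psi(\Sigma)\big)^{1/2}\big(\E\Tr(\Id+\Sigma)\big)^{1/2}\le\sqrt{2d(D-V)} .
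\]
The left side dominates both quantities in (3).

\textbf{Step 4: Proof of (4).} For a probability measure $\nu$ with all exponential moments, put
\[
J(\nu)=\int_{|\zeta|<1}\Big(e^{-|\zeta|^2/2}\int e^{\zeta\cdot y}\,\nu(dy)-1\Big)^2d\zeta .
\]
There is $c_L>0$ such that $J(\nu)\ge c_L$ whenever the support of $\nu$ has at most $L$ points in $B(0,1)$. Otherwise, along a sequence of such measures, the Laplace transforms would converge to $e^{|\zeta|^2/2}$ almost everywhere on the unit ball, and so everywhere on it by convexity. The measures would then converge weakly to $N(0,\Id)$. Eventually they would charge each of $L+1$ fixed disjoint open subsets of $B(0,1)$, a contradiction.

Let $\nu_X$ be the law of $Y-X$ given $X$. Then
\[
e^{-|\zeta|^2/2}\int e^{\zeta\cdot y}\,\nu_X(dy)=\frac{P_1a(X+\zeta)}{P_1a(X)}=\E\Big[\frac{h(Z+\zeta)}{h(Z)}\Big|X\Big].
\]
By Jensen's inequality and \eqref{eq:fisher}, $\E J(\nu_X)\le\int_{|\zeta|<1}\|h(\cdot+\zeta)-h\|_{L^2}^2\,d\zeta\le CD$. Markov's inequality gives (4).
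\end{proof}

\section{One Step Analysis: Consistency and Volume Expansion}\label{sec:onestep}

We treat the two schemes together. The step from $\rho_k$ to $\rho_{k+1}$ uses the bridge of $\rho_{k^*}$, where $k^*=k$ for \eqref{E} and $k^*=k+1$ for \eqref{I}. Write $D_k=D(\rho_{k^*})$ and $V_k=V(\rho_{k^*})$. For $q\ge2$, let $m_q(\rho)=\int(1+|x|^2)^{q/2}\,d\rho$.

\subsection{Consistency}

\begin{lemma}\label{lem:onestep}
Let $\rho_k,\rho_{k+1}\in\cP_2(\R^d)$ satisfy \eqref{E} or \eqref{I}, with any $\delta\in(0,1]$. If $\varphi\in C^4(\R^d)$ has bounded derivatives of orders two to four, then
\begin{equation}\label{eq:onestep}
\Big|\int\varphi\,d\rho_{k+1}-\int P_\tau\varphi\,d\rho_k\Big|\le\tau D_k\|\nabla^2\varphi\|_\infty+C\tau\eps\|\nabla^4\varphi\|_\infty .
\end{equation}
Moreover, with the sign $+$ for \eqref{E} and $-$ for \eqref{I},
\begin{equation}\label{eq:m2}
m_2(\rho_{k+1})-m_2(\rho_k)=\tau(d-D_k\pm\delta V_k)\le d\tau,
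\end{equation}
and $m_q(\rho_{k+1})^{2/q}\le m_q(\rho_k)^{2/q}+C_q\tau$, where $C_q$ depends only on $d$ and $q$.
\end{lemma}

\begin{proof}
Let $(X,Y)$ be the bridge of $\rho_{k^*}$. Since the pair is exchangeable,
\begin{equation}\label{eq:sym}
2\,\E[\nabla\varphi(X)\cdot v(X)]=\E[(\nabla\varphi(X)-\nabla\varphi(Y))\cdot(X-Y)].
\end{equation}

To prove \eqref{eq:onestep}, take $\eps=1$, so that $\tau=\delta$, and keep the notation of the previous proof. Put $M=\nabla^2\varphi$ and $c=(X+Y)/2$. Write $\simeq$ for equality up to $C\|\nabla^4\varphi\|_\infty$. Taylor expansion of $M$ around $c$ gives
\begin{gather*}
2\,\E[\nabla\varphi(X)\cdot v(X)]=\E\int_{-1/2}^{1/2}r^\top M(c+tr)r\,dt\simeq\E[r^\top M(c)r]\simeq\E[r^\top M(Z)r],\\
\E[G^\top M(Z)G]\simeq\E\Delta\varphi(c)\simeq\tfrac12\E[\Delta\varphi(X)+\Delta\varphi(Y)]=\E\Delta\varphi(X).
\end{gather*}
In each of the four comparisons the first order term vanishes, because it is odd in $t$ or in $G$, or because $X-c=c-Y$. The remainders are controlled by $\E|r|^4+\E|G|^4\le C$, from Lemma \ref{lem:defect}(1). Now \eqref{eq:midpoint} and \eqref{eq:fisher} yield
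\[
\big|\E[\nabla\varphi(X)\cdot v(X)]-\tfrac12\E\Delta\varphi(X)\big|\le\tfrac12D_k\|\nabla^2\varphi\|_\infty+C\|\nabla^4\varphi\|_\infty .
\]
The second order remainder of $\E\varphi(X\pm\delta v(X))$ is at most $\frac12\delta^2V_k\|\nabla^2\varphi\|_\infty$, and $V_k\le D_k$. Therefore
\[
\Big|\E\varphi(X\pm\delta v(X))-\E\big(\varphi\pm\tfrac\delta2\Delta\varphi\big)(X)\Big|\le\delta D_k\|\nabla^2\varphi\|_\infty+C\delta\|\nabla^4\varphi\|_\infty .
\]
For \eqref{E}, use the sign $+$. For \eqref{I}, use the sign $-$ with $P_\delta\varphi$ in place of $\varphi$. Both $P_\delta\varphi-\varphi-\frac\delta2\Delta\varphi$ and $P_\delta\varphi-\varphi-\frac\delta2\Delta P_\delta\varphi$ are bounded by $C\delta^2\|\nabla^4\varphi\|_\infty$. This proves \eqref{eq:onestep}.

Return to general $\eps$. Identity \eqref{eq:m2} follows by expanding $\E|X\pm\delta v(X)|^2$ and using \eqref{eq:sym} with $\varphi=|x|^2$. For the last claim, suppose $m_q(\rho_k)<\infty$. Then $m_q(\rho_{k+1})<\infty$, since $\|v(X)\|_{L^q}\le\|X-Y\|_{L^q}\le C_q\sqrt\eps$. The function $\varphi=(1+|x|^2)^{q/2}$ satisfies $|\nabla^2\varphi|\le C_q\varphi^{1-2/q}$. Taylor's formula, \eqref{eq:sym} and H\"older's inequality give
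\[
m_q(\rho_{k+1})\le m_q(\rho_k)+C_q\tau\,m_q(\rho_{k^*})^{1-2/q}.
\]
We may assume that $m_q(\rho_{k+1})\ge m_q(\rho_k)$. Divide by $m_q(\rho_{k+1})^{1-2/q}$.
\end{proof}

\subsection{Volume Expansion}
For $x\in\R^{nd}$, let $\rho[x]=\frac1n\sum_i\delta_{x_i}$. By Sinkhorn's theorem \cite{Sinkhorn}, there are unique $u_1,\dots,u_n>0$ for which the symmetric matrix
\[
A_{ij}(x)=u_iu_j\exp(-|x_i-x_j|^2/2\eps)
\]
has unit row sums. The bridge of $\rho[x]$ is $\frac1n\sum_{ij}A_{ij}\delta_{(x_i,x_j)}$. Define $B:\R^{nd}\to\R^{nd}$ and the \textbf{mean self-attention} $s$ by
\[
B(x)_i=\sum_jA_{ij}x_j=\cB_{\rho[x],\eps}(x_i),\qquad s(x)=\frac1n\Tr A(x).
\]
On particles, a step is the map $y=F(x)$ given by
\[
y=(1+\delta)x-\delta B(x)\ \text{ for \eqref{E}},\qquad x=(1-\delta)y+\delta B(y)\ \text{ for \eqref{I}}.
\]
Set $x^*=x$ in the first case and $x^*=y$ in the second.

\begin{assumption}\label{as:step}
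The scheme is \eqref{I} with $\delta\le1$, or \eqref{E} with $\delta\le1/(4+8\log n)$.
\end{assumption}

\begin{theorem}\label{thm:volume}
Under Assumption \ref{as:step}, $F$ is a well defined, continuous and injective map on $\R^{nd}$. For every Borel function $g\ge0$,
\begin{equation}\label{eq:volume}
\int g(F(x))\exp\Big(n\delta\Big[\frac12D(\rho[x^*])-3d\,s(x^*)\Big]\Big)dx\le\int g(y)\,dy .
\end{equation}
For \eqref{E}, the map $F$ is also $(1+\delta)$-Lipschitz.
\end{theorem}

\begin{proof}
We bound the Jacobian matrix of $B$ by an explicit matrix, estimate that matrix, and then take determinants. Let $\eps=1$, $r_{ij}=x_i-x_j$ and $S_i=S(x_i)=\sum_jA_{ij}r_{ij}r_{ij}^\top$.

\textbf{Step 1: The Jacobian of $B$.} The derivative of the row sums with respect to $(\log u_i)$ is $\Id+A$. It is positive definite, since its quadratic form is $\frac12\sum_{ij}A_{ij}(\beta_i+\beta_j)^2$. By the implicit function theorem, $A$ and $B$ are real analytic in $x$.

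Differentiate in a direction $\xi\in\R^{nd}$. With $c_{ij}=r_{ij}\cdot(\xi_i-\xi_j)$ and $\beta_i=\dot u_i/u_i$,
\[
\dot A_{ij}=-A_{ij}c_{ij}^\perp,\qquad c_{ij}^\perp:=c_{ij}-\beta_i-\beta_j .
\]
Equip symmetric arrays with the inner product $\langle c,c'\rangle=\sum_{ij}A_{ij}c_{ij}c'_{ij}$. The rows of $\dot A$ sum to zero. This says that $c^\perp$ is the projection of $c$ onto the orthogonal complement of the arrays of the form $(\beta'_i+\beta'_j)$. For a second direction $\xi'$, with array $c'$, we get
\[
\xi'\cdot(\nabla B)\xi=\sum_{ij}A_{ij}\,\xi_i'\cdot\xi_j-\sum_{ij}\dot A_{ij}\,\xi'_i\cdot r_{ij}=\sum_{ij}A_{ij}\,\xi_i'\cdot\xi_j+\frac12\langle c^\perp,c'^\perp\rangle .
\]
Thus $\nabla B$ is symmetric. The Gaussian kernel is positive semidefinite, hence so is $A$. Since projections decrease norms,
\begin{equation}\label{eq:jac}
0\le\xi\cdot(\nabla B)\xi\le\sum_{ij}A_{ij}\,\xi_i\cdot\xi_j+\frac12\langle c,c\rangle=\xi\cdot(\mathbf S+\mathbf K)\xi .
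\end{equation}
Here $\mathbf S$ is block diagonal with blocks $S_i$, and $\mathbf K$ has blocks $A_{ij}(\Id-r_{ij}r_{ij}^\top)$.

\textbf{Step 2: Three estimates.} Let $\mathbf M=\Id-\mathbf S-\mathbf K$. We claim that
\begin{equation}\label{eq:three}
\Tr\mathbf M=n(D-d\,s),\qquad \mathbf M\ge-(4\log n)\Id,\qquad \|\mathbf M\|_{HS}^2\le2n\big[(1+2\log n)D+(d+3)s\big].
\end{equation}
The first follows from \eqref{eq:traces} and $r_{ii}=0$. For the second, $u_i^2=A_{ii}\le1$ implies $|r_{ij}|^2\le2\log(1/A_{ij})$. Each row of $A$ has Shannon entropy at most $\log n$, so $\Tr S_i\le2\log n$. Now use $A\le\Id$ and $\frac12\langle c,c\rangle\le2\sum_i\xi_i^\top S_i\xi_i$ in \eqref{eq:jac}. For the third, Lemma \ref{lem:defect}(2) gives
\[
\|\Id-\mathbf S\|_{HS}^2\le(1+2\log n)\sum_i\Psi(S_i)\le(1+2\log n)\,nD .
\]
Since $t^4e^{-t^2/2}\le3$ and $A\le\Id$, we also have
\[
\|\mathbf K\|_{HS}^2\le\sum_{ij}A_{ij}^2(d+|r_{ij}|^4)\le(d+3)\sum_{ij}A_{ij}u_iu_j\le(d+3)\sum_iu_i^2=(d+3)\,ns .
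\]

\textbf{Step 3: The explicit step.} By \eqref{eq:jac} and \eqref{eq:three},
\[
(1+\delta)\Id\ge\nabla F\ge\Id+\delta\mathbf M\ge\tfrac12\Id .
\]
So $F$ is injective and $(1+\delta)$-Lipschitz. As $\log(1+t)\ge t-t^2$ for $t\ge-1/2$,
\[
\log\det\nabla F\ge\delta\Tr\mathbf M-\delta^2\|\mathbf M\|_{HS}^2\ge n\delta\Big[\frac12D-\Big(d+\frac{d+3}2\Big)s\Big]\ge n\delta\Big[\frac12D-3d\,s\Big].
\]
The change of variables formula gives \eqref{eq:volume}.

\textbf{Step 4: The implicit step.} By Step 1, $R=(1-\delta)\Id+\delta B$ is the gradient of a convex real analytic function $\Phi$. Since $|R(y)-y|^2\le nV\le nd$, we have $\Phi(y)=|y|^2/2+O(1+|y|)$. Minimizing $\Phi(y)-x\cdot y$ shows that $R$ is onto. If $R$ took the same value at two points, $\Phi$ would be affine on the segment between them. By analyticity it would be affine on a whole line, which its growth forbids. So $R$ is a proper continuous bijection, and $F=R^{-1}$ is continuous. Finally, $t\le e^{t-1}$ gives
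\[
\det\nabla R(y)\le\exp\big(\delta\Tr(\nabla B(y)-\Id)\big)\le\exp\big(-n\delta\,[D(\rho[y])-d\,s(y)]\big).
\]
Substituting $x=R(y)$ in the left side of \eqref{eq:volume} completes the proof.
\end{proof}

The self-attention term is where the scale $n\eps^{d/2}$ enters. It is small for every configuration with a bounded moment.

\begin{lemma}\label{lem:trace}
For all $x\in\R^{nd}$ and $q\ge2$, we have $s(x)\le C\,m_q(\rho[x])\,(n\eps^{d/2})^{-q/(q+d)}$.
\end{lemma}

\begin{proof}
Partition $\R^d$ into cubes of diameter $\sqrt\eps$. If $x_i$ lies in the cube $Q$, then $1\ge e^{-1/2}u_i\sum_{x_j\in Q}u_j$. Hence
\[
\sum_{x_i\in Q}A_{ii}=\sum_{x_i\in Q}u_i^2\le e^{1/2}\sum_{x_i\in Q}\frac{u_i}{\sum_{x_j\in Q}u_j}=e^{1/2}.
\]
For $\ell\ge1$, at most $C\ell^d\eps^{-d/2}$ cubes meet $B(0,\ell)$. At most $nm_q\ell^{-q}$ particles lie outside this ball, and each has $A_{ii}\le1$. Take $\ell=(n\eps^{d/2})^{1/(q+d)}$. If this number is less than $1$, the claim follows from $s\le1$.
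\end{proof}

The implicit step also exists for general measures. Our results hold for any sequence satisfying \eqref{I}, so uniqueness will not be needed.

\begin{lemma}\label{lem:exist}
For all $\rho\in\cP_2(\R^d)$ and $\delta\in(0,1]$, there is $\sigma\in\cP_2(\R^d)$ with $(\Id-\delta v_\sigma)_\#\sigma=\rho$.
\end{lemma}

\begin{proof}
Choose empirical measures $\rho^j\to\rho$ in $\W$. Theorem \ref{thm:volume} provides corresponding solutions $\sigma^j=(P_\eps a^j)a^j$. By \eqref{eq:m2} and \eqref{eq:localmass}, along a subsequence $\sigma^j$ converges weakly to some $\sigma\in\cP_2(\R^d)$, and $a^j$ converges vaguely to some $a$. By \eqref{eq:localmass} again, $P_\eps a^j\to P_\eps a$ locally uniformly with all derivatives. Hence $\sigma=(P_\eps a)a$, and $p_\eps(x-y)a(dx)a(dy)$ is the bridge of $\sigma$. Thus $v_{\sigma^j}\to v_\sigma$ locally uniformly, and we may pass to the limit in $(\Id-\delta v_{\sigma^j})_\#\sigma^j=\rho^j$.
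\end{proof}

\section{Convergence of the Iterated Scheme}\label{sec:iterated}

Let $N=\lfloor T/\tau\rfloor$, and define the \textbf{accumulated defect} $\bar D=\tau\sum_{k<N}D_k$. Limits are taken along sequences $\eps\to0$. The parameters $\delta$ and $n$ and the initial iterate $\rho_0$ may depend on $\eps$. We borrow a term from \cite{AHMP}.

\begin{definition}
The iterates are a first order approximation of the heat flow from $\rho\in\cP_2(\R^d)$ if $\max_{k\le N}\W(\rho_k,P_{k\tau}\rho)\to0$.
\end{definition}

\subsection{A Necessary and Sufficient Condition}

\begin{theorem}\label{thm:criterion}
Let $(\rho_k)\subset\cP_2(\R^d)$ follow \eqref{E} or \eqref{I}, with any $\delta\in(0,1]$. Then
\begin{equation}\label{eq:criterion}
\max_{k\le N}\W^2(\rho_k,P_{k\tau}\rho_0)\le4\bar D+C\eps\log(1/\eps).
\end{equation}
The missing second moment $\Gamma=m_2(\rho_0)+dN\tau-m_2(\rho_N)$ is nonnegative, and
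\begin{equation}\label{eq:gamma}
\Gamma/2\le\bar D\le\sqrt{2dT\,\Gamma}.
\end{equation}
Hence, if $\rho_0\to\rho$ in $\W$, the following are equivalent: the iterates are a first order approximation of the heat flow from $\rho$; $\bar D\to0$; and $m_2(\rho_N)\to m_2(\rho)+dT$.
\end{theorem}

\begin{proof}
We use the inequality of Bo{\l}botowski and Bouchitt\'e \cite[Theorem 3.1]{BB}, due to Rio when $d=1$. It states that for $\mu,\nu\in\cP_2(\R^d)$,
\begin{equation}\label{eq:rio}
\W^2(\mu,\nu)\le4\sup\Big\{\int f\,d(\mu-\nu):\ f\in C^1(\R^d),\ \nabla f\text{ is $1$-Lipschitz}\Big\}.
\end{equation}
Fix such an $f$ and $k\le N$. Set $\varphi_j=P_{\eps+(k-j)\tau}f$ for $j\le k$. Then $\|\nabla^2\varphi_j\|_\infty\le1$ and $\|\nabla^4\varphi_j\|_\infty\le C/(\eps+(k-j)\tau)$. Apply \eqref{eq:onestep} at step $j$ to $\varphi_{j+1}$, and sum over $j<k$:
\[
\Big|\int P_\eps f\,d(\rho_k-P_{k\tau}\rho_0)\Big|\le\bar D+C\eps\sum_{j<N}\frac{\tau}{\eps+j\tau}\le\bar D+C\eps\log(1/\eps).
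\]
Since $\|P_\eps f-f\|_\infty\le d\eps/2$, \eqref{eq:criterion} follows from \eqref{eq:rio}.

By \eqref{eq:m2}, $\tau\sum_k(D_k-V_k)\le\Gamma\le2\bar D$. By Lemma \ref{lem:defect}(3) and Cauchy-Schwarz, the left side is at least $\bar D^2/(2dT)$. This proves \eqref{eq:gamma}. The equivalences follow, because $P_t$ contracts $\W$ and convergence in $\W$ implies convergence of $m_2$.
\end{proof}

\begin{remark}
Suppose that $\rho$ has finite Fisher information $I(\rho)=\int|\nabla\log\rho|^2d\rho$. By \eqref{eq:traces} and integration by parts,
\[
D+V=\int\nabla\cdot v\,d\rho\le\sqrt{\eps VI(\rho)}\le V+\frac\eps4I(\rho).
\]
So $D\le\eps I(\rho)/4$. One of the hypotheses of \cite[Theorem 4]{AHMP} is a uniform bound on $\int\|\nabla^2\log\rho_k\|_{HS}^2d\rho_k$, which bounds $I(\rho_k)=-\int\Delta\log\rho_k\,d\rho_k$. Theorem \ref{thm:criterion} therefore contains that theorem and adds a rate.
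\end{remark}

\subsection{Absolutely Continuous Initial Measures}

\begin{theorem}\label{thm:measures}
Let the scheme be \eqref{I} with $\delta\le1$, or \eqref{E} with $\delta\le1/(48\log(1/\eps))$. For every absolutely continuous $\rho\in\cP_2(\R^d)$, the iterates started at $\rho_0=\rho$ are a first order approximation of the heat flow from $\rho$. Moreover,
\[
\max_{k\le N}\W^2(\rho_k,P_{k\tau}\rho)\le C\eps\Big(\log\frac1\eps+m_2(\rho)+\int\rho\log^+\rho\Big).
\]
\end{theorem}

\begin{proof}
This is the volume argument in $\R^d$. We shall find a Borel set $\Omega$ with $\rho(\Omega^c)\le C\eps$, and maps $X_k$, smooth on an open set of full $\rho$-measure containing $\Omega$, with the following properties. We have $(X_k)_\#\rho=\rho_k$, the map $X_N$ is injective on $\Omega$, and on $\Omega$
\begin{equation}\label{eq:logJ}
\log\det\nabla X_N\ge\delta\sum_{k<N}\Big[\Tr(\Id-\Sigma_k)-\frac12\Psi(\Sigma_k)\Big].
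\end{equation}
Here $\Sigma_k$ is the matrix $\Sigma$ of the bridge of $\rho_{k^*}$, evaluated at $X_{k^*}$.

\textbf{Step 1: The implicit scheme.} Let $R_k=(1-\delta)\Id+\delta\cB_{\rho_{k+1},\eps}$. If $\rho_{k+1}$ were carried by a hyperplane, the same would hold for $\rho_k,\dots,\rho_0$. So the covariance matrices are positive definite, and $R_k$ is a diffeomorphism onto an open set. Let $X_k$ be the inverse of $R_0\circ\dots\circ R_{k-1}$, and let $\Omega$ be the domain of $X_N$. Then $\rho(\Omega)=1$. Since $-\log\det((1-\delta)\Id+\delta\Sigma)\ge\delta\Tr(\Id-\Sigma)$, \eqref{eq:logJ} holds.

\textbf{Step 2: The explicit scheme.} The map $F_k=\Id+\delta v_{\rho_k}$ need not be injective, so we discard a small set. Rescale space so that the temperature is $1$. Put $\kappa=1/(16\delta)$ and, using the bridge of $\rho_k$, define
\[
\mathcal G_k=\Big\{x:\int e^{|y-x|^2/4}\,\pi_x(dy)\le e^\kappa\Big\}.
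\]
Lemma \ref{lem:defect}(1) gives $\rho_k(\mathcal G_k^c)\le2^{d/2}e^{-\kappa}$. On $\mathcal G_k$, Jensen's inequality gives $\Tr\Sigma+|v|^2\le4\kappa$.

We claim that $F_k$ is injective on $\mathcal G_k$. Suppose that $x,x'\in\mathcal G_k$ have the same image. Then $|x-x'|\le4\delta\sqrt\kappa$. For $|\zeta|\le4\delta\sqrt\kappa$, the measure $\pi_{x+\zeta}$ is proportional to $e^{\zeta\cdot(y-x)}\pi_x(dy)$, and the normalizing constant is at least $e^{-|\zeta||v(x)|}$. Using $\zeta\cdot(y-x)\le|y-x|^2/8+2|\zeta|^2$ and $\delta\le1/16$, we find
\[
\int e^{|y-x|^2/8}\,\pi_{x+\zeta}(dy)\le e^{\kappa(1+8\delta+32\delta^2)}\le e^{2\kappa}.
\]
Hence $\Tr\Sigma\le16\kappa=1/\delta$ on the segment from $x$ to $x'$. There $\nabla F_k=(1+\delta)\Id-\delta\Sigma\ge\delta\Id$, which forces $x=x'$.

Let $X_k=F_{k-1}\circ\dots\circ F_0$ and $\Omega=\{X_k\in\mathcal G_k\text{ for all }k<N\}$. Then $X_N$ is injective on $\Omega$. On $\mathcal G_k$, each eigenvalue $\lambda$ of $\Sigma$ satisfies $\delta(1+\lambda)\le1/2$, so
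\[
\log(1+\delta(1-\lambda))\ge\delta(1-\lambda)-\delta^2(1-\lambda)^2\ge\delta\Big[1-\lambda-\frac{(1-\lambda)^2}{2(1+\lambda)}\Big].
\]
This gives \eqref{eq:logJ}. In the original units $N\le T/(\delta\eps)$, and the restriction on $\delta$ yields
\[
\rho(\Omega^c)\le\frac{C}{\delta\eps}e^{-1/(16\delta)}\le\frac C\eps e^{-1/(24\delta)}\le C\eps .
\]

\textbf{Step 3: Conclusion.} For $K\in(1,\infty]$, let $\Omega_K=\Omega\cap\{0<\rho\le K\}$ and $J=\det\nabla X_N$. By \eqref{eq:logJ}, \eqref{eq:traces}, Lemma \ref{lem:defect}(2) and the bound $\Tr(\Id-\Sigma_k)\le d$,
\[
\int_{\Omega_K}\log J\,d\rho\ge\frac1\eps\Big(\frac12\bar D-dT\rho(\Omega_K^c)\Big).
\]
On the other hand, injectivity gives $\int_\Omega J\,p_1(X_N)\,dx\le1$. Apply $\log t\le t$ with $t=Jp_1(X_N)/\rho$, and use \eqref{eq:m2} to bound $-\int\log p_1(X_N)\,d\rho$. The result is
\[
\int_{\Omega_K}\log J\,d\rho\le Cm_2(\rho)+\int_{\{\rho\le K\}}\rho\log^+\rho .
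\]
Therefore
\[
\bar D\le2dT\int_{\{\rho>K\}}\rho+C\eps\Big(m_2(\rho)+\int_{\{\rho\le K\}}\rho\log^+\rho\Big).
\]
Insert this in \eqref{eq:criterion}. Taking $K=\infty$ gives the rate. Letting $\eps\to0$ and then $K\to\infty$ gives convergence in general.
\end{proof}

\subsection{Finitely Many Particles}
Now let $x^{k+1}=F(x^k)$ and $\rho_k=\rho[x^k]$. Only the initial configuration is random. Let $\gamma$ be the standard Gaussian measure on $\R^{nd}$.

\begin{theorem}\label{thm:particles}
Let Assumption \ref{as:step} hold, let $x^0$ have law $\mu$, and let $q\ge2$. There is a constant $C$, depending only on $d$, $T$ and $q$, such that
\begin{equation}\label{eq:main}
\E\max_{k\le N}\W^2(\rho_k,P_{k\tau}\rho_0)\le C\Big(\eps\log\frac1\eps+\eps\,\frac{H(\mu|\gamma)}n+\frac{\E\,m_q(\rho_0)}{(n\eps^{d/2})^{q/(q+d)}}\Big).
\end{equation}
Let $\rho\in\cP_2(\R^d)$, and suppose that $\eps\to0$ and $n\eps^{d/2}\to\infty$. Then $\E\max_{k\le N}\W^2(\rho_k,P_{k\tau}\rho)\to0$ in each of the following cases.
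\begin{itemize}
\item[(1)] $x^0=z+\sigma G$, where $z$ is any deterministic configuration with $\rho[z]\to\rho$ in $\W$, $G\sim\gamma$, $\sigma\to0$ and $\eps\log(1/\sigma)\to0$.
\item[(2)] The $x_i^0$ are independent with law $\rho$, and $\Ent(\rho)<\infty$.
\item[(3)] The $x_i^0$ are independent with law $\rho$, $\rho$ has a density, and the scheme is \eqref{E}.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Step 1: The estimate.} Put $\bar s=\tau\sum_{k<N}s(x^{k^*})$. Applying \eqref{eq:volume} $N$ times gives, for every Borel $g\ge0$,
\begin{equation}\label{eq:iterated}
\int g(x^N)\exp\Big(\frac n\eps\Big[\frac12\bar D-3d\,\bar s\Big]\Big)dx^0\le\int g .
\end{equation}
Let $g$ be the density of $\gamma$. By \eqref{eq:m2}, $|x^N|^2\le|x^0|^2+ndT$, so $g(x^N)\ge e^{-ndT/2}g(x^0)$. Thus
\begin{equation}\label{eq:expmoment}
\int\exp\Big(\frac n\eps\Big[\frac12\bar D-3d\,\bar s\Big]\Big)d\gamma\le e^{ndT/2}.
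\end{equation}
The entropy inequality $\int f\,d\mu\le H(\mu|\gamma)+\log\int e^fd\gamma$ now gives
\[
\E\bar D\le6d\,\E\bar s+\eps\big(dT+2H(\mu|\gamma)/n\big).
\]
By Lemma \ref{lem:onestep}, $m_q(\rho_k)\le Cm_q(\rho_0)$ for all $k\le N$. Lemma \ref{lem:trace} then bounds $\bar s$, and \eqref{eq:criterion} yields \eqref{eq:main}.

\textbf{Step 2: The three cases.} In all of them $\E\W^2(\rho_0,\rho)\to0$. We use \eqref{eq:main} with $q=2$. In case (1), $H(\mu|\gamma)/n\le d\log(1/\sigma)+m_2(\rho[z])$ once $\sigma\le1$. In case (2), $H(\mu|\gamma)/n=H(\rho|p_1)<\infty$. This settles both.

In case (3), take $\sigma=e^{-(T+1)/\eps}$ and run the scheme also from $x^0+\sigma G$, with $G\sim\gamma$ independent of $x^0$. Since $F$ is $(1+\delta)$-Lipschitz, the two empirical measures stay within $e^{T/\eps}\sigma|G|/\sqrt n$ of each other, which tends to $0$ in $L^2$. It is therefore enough to show that $\limsup\eps\Ent(P_{\sigma^2}\rho)\le0$. For $\eta\in(0,1)$, write $\rho=(1-\eta)\rho'+\eta\rho''$ with probability densities $\rho',\rho''$ and $\rho'$ bounded. By convexity,
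\[
\Ent(P_{\sigma^2}\rho)\le\log^+\|\rho'\|_\infty+\eta d\log(1/\sigma).
\]
So the upper limit is at most $\eta d(T+1)$, and $\eta$ is arbitrary.
\end{proof}

\begin{remark}
Some initial configurations must be excluded, since coincident particles stay together. Inequality \eqref{eq:expmoment} shows how few they are. For $t>0$, the set where $\bar D>6d\,\bar s+t$ has Gaussian measure at most $\exp(-\frac n2(t/\eps-dT))$.
\end{remark}

\subsection{Sharpness of the Number of Particles}
Convergence in $\W$ might seem to allow the particles to gather in small dense droplets, so that fewer of them would suffice. We show that it automatically improves to convergence of densities at every scale above $\sqrt\eps$. This rules out droplets.

\begin{theorem}\label{thm:sharp}
Let $(\rho_k)$ follow \eqref{E} or \eqref{I}, with any $\delta\in(0,1]$, and be a first order approximation of the heat flow from some $\rho\in\cP_2(\R^d)$.
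\begin{itemize}
\item[(1)] If $K\to\infty$ and $K\eps\to0$, then $\int_0^T\|P_{K\eps}\rho_{\lfloor t/\tau\rfloor}-P_t\rho\|_{L^1}\,dt\to0$.
\item[(2)] If each $\rho_k$ is supported on at most $n$ points, then $n\eps^{d/2}\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:criterion}, $\bar D\to0$.

\textbf{Step 1: Proof of (1).} Assume $K\ge4$, and let $e_k=(\rho_{k+1}-P_\tau\rho_k)/\tau$. For $\varphi\in C_c^\infty(\R^d)$, apply \eqref{eq:onestep} to $P_{K\eps/2}\varphi$:
\[
\Big|\int\varphi\,P_{K\eps/2}e_k\,dx\Big|\le(D_k+C/K)\|\nabla^2\varphi\|_\infty .
\]
By the Hahn-Banach and Riesz theorems, $P_{K\eps/2}e_k=\sum_{ij}\partial_i\partial_jR_k^{ij}$ for signed measures $R^{ij}_k$ of total variation at most $C(D_k+1/K)$. For $t=(k+\theta)\tau$ with $k<N$ and $0\le\theta<1$, define
\[
g(t)=(1-\theta)P_{K\eps+\theta\tau}\rho_k+\theta P_{K\eps-(1-\theta)\tau}\rho_{k+1},\qquad R^{ij}(t)=P_{K\eps/2-(1-\theta)\tau}R_k^{ij}.
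\]
Then $g(t)$ is a probability density, continuous in $t$, and $(\partial_t-\frac12\Delta)g=\sum_{ij}\partial_i\partial_jR^{ij}$. By Duhamel's formula,
\[
g(t)-P_{t+K\eps}\rho_0=\sum_{ij}\int_0^t\partial_i\partial_jP_{t-t'}R^{ij}(t')\,dt' .
\]
The operators on the right are parabolic Calder\'on-Zygmund operators, and they map $L^1(dt\,dx)$ boundedly into weak $L^1(dt\,dx)$ (see \cite{FR} or \cite[Chapter I, \S5]{Stein}). Hence, for each $\eta>0$,
\[
\big|\{(t,x):\ t<N\tau,\ |g(t,x)-P_{t+K\eps}\rho_0(x)|>\eta\}\big|\le\frac C\eta\Big(\bar D+\frac1K\Big)\to0 .
\]

We also use the elementary bound $\|P_t\mu-P_t\nu\|_{L^1}\le Ct^{-1/2}\W(\mu,\nu)$. It shows that $P_{t+K\eps}\rho_0\to P_t\rho$ in $L^1(dt\,dx)$. So $g\to P_t\rho$ in measure on $(0,T')\times\R^d$ for each $T'<T$. These functions are nonnegative and have equal integrals, so Scheff\'e's lemma gives convergence in $L^1$. Finally, $\W(\rho_k,\rho_{k+1})\le\sqrt{d\eps}$, and the same elementary bound gives $\|g(t)-P_{K\eps}\rho_{\lfloor t/\tau\rfloor}\|_{L^1}\le C/\sqrt K$. Letting $T'\uparrow T$ proves (1).

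\textbf{Step 2: Proof of (2).} Suppose that $n\eps^{d/2}$ is bounded along a subsequence. Choose integers $L\to\infty$ so slowly that $L\eps\to0$ and $C_L(\bar D+d\tau)\to0$, with $C_L$ from Lemma \ref{lem:defect}(4). Put $K=L^{1/(2d)}$.

Among the atoms of $\rho_k$ that are not $L$-sparse, choose a maximal $2\sqrt\eps$-separated subset. The open balls of radius $\sqrt\eps$ around its points are disjoint, and each holds more than $L$ atoms. So the subset has at most $n/L$ points. Let $O_k$ be the union of the balls of radius $(K+2)\sqrt\eps$ around them. By Lemma \ref{lem:defect}(4) and Chebyshev's inequality,
\[
|O_k|\le Cn\eps^{d/2}L^{-1/2},\qquad (P_{K\eps}\rho_k)(O_k^c)\le C_LD(\rho_k)+d/K .
\]
Let $O=\{(t,x):t<T,\ x\in O_{\lfloor t/\tau\rfloor}\}$. Since $\tau\sum_{k\le N}D(\rho_k)\le\bar D+d\tau$, the integral of $P_{K\eps}\rho_{\lfloor t/\tau\rfloor}$ over $O$ tends to $T$. Since $|O|\to0$, the integral of $P_t\rho$ over $O$ tends to $0$. This contradicts (1).
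\end{proof}

\subsection{Fokker-Planck and McKean-Vlasov Equations}

\begin{assumption}\label{as:drift}
The drift $b:[0,T]\times\R^d\times\cP_2(\R^d)\to\R^d$ is continuous, and for some $\Lambda$,
\[
|b(t,x,\nu)-b(t,x',\nu')|\le\Lambda\big(|x-x'|+\W(\nu,\nu')\big).
\]
\end{assumption}

Let $W$ be a standard Brownian motion, independent of $\bar\xi_0\sim\rho\in\cP_2(\R^d)$. The equation
\[
d\bar\xi_t=b(t,\bar\xi_t,\rho(t))\,dt+dW_t,\qquad \rho(t)=\Law(\bar\xi_t),
\]
has a unique square integrable strong solution \cite[Theorem 4.21]{CD}. Its law solves $\partial_t\rho=\frac12\Delta\rho-\nabla\cdot(b\rho)$. We approximate it by following each bridge step with a drift step:
\begin{equation}\label{eq:split}
y^k=F(x^k),\qquad x_i^{k+1}=y_i^k+\tau\,b(k\tau,y_i^k,\rho[y^k]).
\end{equation}

\begin{theorem}\label{thm:drift}
Let Assumptions \ref{as:step} and \ref{as:drift} hold. Let $\eps\to0$ and $n\eps^{d/2}\to\infty$, and let $x^0$ be as in case (1) or (2) of Theorem \ref{thm:particles}. Then the scheme \eqref{eq:split} satisfies $\max_{k\le N}\W(\rho[x^k],\rho(k\tau))\to0$ in probability.
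\end{theorem}

\begin{proof}
We first bound the defect as before. We then realize the empirical measures as the laws of a random walk that jumps between particles according to the attention matrix, and show that this walk converges to $\bar\xi$. Let $z^k=x^k$ for \eqref{E} and $z^k=y^k$ for \eqref{I}. The quantities $D_k$, $V_k$, $\bar D$ and $\bar s$ are now computed from the configurations $z^k$. Constants may depend on $b$.

\textbf{Step 1: The defect vanishes.} The drift step is the identity plus a $2\Lambda\tau$-Lipschitz map of $\R^{nd}$. When $4\Lambda\tau\le1$, it is injective and multiplies volumes by at least $(1-2\Lambda\tau)^{nd}\ge e^{-4\Lambda\tau nd}$. So \eqref{eq:iterated} holds with an extra factor $e^{Cn}$ on the right. By \eqref{eq:m2} and the linear growth of $b$, all the configurations $x^k$ and $y^k$ have $m_2\le Cm_2(\rho[x^0])$. Take $g$ to be the density of $\gamma$, which is at most $1$. We obtain
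\[
\int\exp\Big(\frac n\eps\Big[\frac12\bar D-3d\,\bar s\Big]-Cn\,m_2(\rho[x^0])\Big)d\gamma(x^0)\le1 .
\]
The entropy inequality and Lemma \ref{lem:trace} give $\E\bar D\to0$. It therefore suffices to prove convergence along deterministic configurations with $\bar D\to0$ and $\rho[x^0]\to\rho$ in $\W$. Fix such a sequence.

\textbf{Step 2: The walk.} Let $\ell$ be a random variable with mean $\delta$ that is geometric on $\{0,1,\dots\}$ for \eqref{E}, and Bernoulli for \eqref{I}. In both cases $\E\ell^4\le C\delta$. With $A=A(z^k)$, the matrix $\E A^\ell$ equals $((1+\delta)\Id-\delta A)^{-1}$ for \eqref{E}, and $(1-\delta)\Id+\delta A$ for \eqref{I}. Thus
\begin{equation}\label{eq:mart}
x_i^k=\sum_j(\E A^\ell)_{ij}\,y_j^k .
\end{equation}
Let $i_0$ be uniform on $\{1,\dots,n\}$. Given $i_k$, run the Markov chain with transition matrix $A(z^k)$ from $i_k$. Let $i_{k+1}$ be its state after $\ell$ jumps, using a fresh independent copy of $\ell$. Let $\mathcal F_k$ be generated by the randomness used to reach $i_k$.

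All labels are uniform, since $A$ is doubly stochastic. So $\xi_k=x^k_{i_k}$ has law $\rho[x^k]$. By \eqref{eq:mart}, $\Delta_k=y^k_{i_{k+1}}-x^k_{i_k}$ are the increments of a martingale $M$ with $M_0=0$, and
\begin{equation}\label{eq:walk}
\xi_k=\xi_0+M_k+\tau\sum_{j<k}b\big(j\tau,\xi_j+\Delta_j,\Law(\xi_j+\Delta_j)\big).
\end{equation}

\textbf{Step 3: The martingale converges to Brownian motion.} Let $Y_0,Y_1,\dots$ be the positions in $z^k$ of the labels visited by the chain in step $k$. Each pair $(Y_m,Y_{m+1})$ is distributed as the bridge of $\rho[z^k]$. Define the increments of a second martingale $M'$, with $M_0'=0$, by
\[
\Delta_k'=\sum_{m<\ell}\big(Y_{m+1}-\cB(Y_m)\big)=Y_\ell-Y_0+\sum_{m<\ell}v(Y_m).
\]
The increment $\Delta_k$ equals $Y_\ell-Y_0+\delta v(Y_\ell)$ for \eqref{E}, and $Y_\ell-Y_0+\delta v(Y_0)$ for \eqref{I}. Hence
\[
\E|\Delta_k-\Delta_k'|^2\le\E(\ell+\delta)^2\,\eps V_k\le C\tau D_k,
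\]
and Doob's inequality gives $\E\max_k|M_k-M_k'|^2\le C\bar D\to0$. Next,
\[
\Cov(\Delta_k'|\mathcal F_k)=\eps\sum_{m\ge0}\mathrm P(\ell>m)\,\E[\Sigma(Y_m)|\mathcal F_k],\qquad\sum_{m\ge0}\mathrm P(\ell>m)=\delta .
\]
By Lemma \ref{lem:defect}(1), this matrix has $L^2$ norm at most $C\tau$. By parts (3) and (1) of the same lemma,
\[
\sum_{k<N}\E\|\Cov(\Delta_k'|\mathcal F_k)-\tau\Id\|_{HS}\le\sqrt{2dT\bar D}\to0,\qquad\sum_{k<N}\E|\Delta_k'|^4\le CN\delta\eps^2\to0 .
\]
These are the covariance and Lyapunov conditions of the martingale invariance principle \cite[Theorem VIII.3.33]{JS}. So $t\mapsto M'_{\lfloor t/\tau\rfloor}$ converges in law to $W$. The conditions survive conditioning on events in $\mathcal F_0$ whose probabilities stay away from zero. Hence $(\xi_0,M')$ converges in law to the independent pair $(\bar\xi_0,W)$.

The variables $|\xi_0|^2$ are uniformly integrable, and Rosenthal's inequality for martingales bounds $\E\max_k|M_k'|^4$. By Skorokhod's representation theorem, we can couple the processes so that
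\[
\E|\xi_0-\bar\xi_0|^2+\E\max_{k\le N}|M_k-W_{k\tau}|^2\to0 .
\]

\textbf{Step 4: Conclusion.} The map $t\mapsto b(t,\bar\xi_t,\rho(t))$ is continuous in $L^2$, so its Riemann sums converge in $L^2$, uniformly in the upper limit. Also $\E|\Delta_j|^2\le C\tau$. Subtract the equation for $\bar\xi$ from \eqref{eq:walk}. With $\eta_k=\|\xi_k-\bar\xi_{k\tau}\|_{L^2}$, we get
\[
\eta_k\le o(1)+2\Lambda\tau\sum_{j<k}\eta_j,
\]
uniformly in $k\le N$. Gronwall's inequality gives $\max_k\eta_k\to0$, and $\W(\rho[x^k],\rho(k\tau))\le\eta_k$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The Sinkformer in continuous depth}

\begin{corollary}
Let $x(t)$ solve \eqref{eq:ode} with $x(0)\sim\mu$, and let $\rho_0=\rho[x(0)]$. Then the quantity $\E\sup_{t\le T}\W^2(\rho[x(t)],P_t\rho_0)$ is bounded by the right side of \eqref{eq:main}. Conversely, if a sequence of solutions with $\eps\to0$ satisfies $\sup_{t\le T}\W(\rho[x(t)],P_t\rho)\to0$ for some $\rho\in\cP_2(\R^d)$, then $n\eps^{d/2}\to\infty$.
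\end{corollary}

\begin{proof}
By \eqref{eq:jac} and \eqref{eq:three}, the vector field is globally Lipschitz for fixed $n$ and $\eps$. So \eqref{E} converges to \eqref{eq:ode} uniformly on $[0,T]$ as $\delta\to0$. The constant in \eqref{eq:main} does not depend on $\delta$, and Fatou's lemma gives the first claim. For the second, choose $\delta$ so small that the iterates stay within $\eps$ of the solution, and apply Theorem \ref{thm:sharp}.
\end{proof}

\subsection{The gradient flow of Kullback-Leibler divergence}
Let $\nu=e^{-U}$ be a probability density with $\nabla U$ Lipschitz, and take $b=-\frac12\nabla U$. Theorem \ref{thm:drift} shows that the particles follow the Wasserstein gradient flow of $\frac12H(\cdot|\nu)$. The potential $U$ need not be convex. The scheme of \cite[Theorem 5]{AHMP} for this flow reweights the current density to form a surrogate measure, whereas \eqref{eq:split} needs only the particle positions and $\nabla U$. One may add an interaction $\int k(x-y)\,\rho(dy)$ to the drift for any Lipschitz field $k$, whether or not it is a gradient.

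\subsection{Time reversal of the heat flow}
In \cite[Section 5.3]{AHMP}, the iterates of $\sigma\mapsto(\cB_{\sigma,\eps})_\#\sigma$ are shown to reverse the heat flow of a Gaussian. Every other density can be recovered as well, after a small change of the terminal measure.

\begin{corollary}
Let $\rho\in\cP_2(\R^d)$ be absolutely continuous and let $N=\lfloor T/\eps\rfloor$. There are measures $\sigma_0$, converging to $P_T\rho$ in $\W$, whose iterates $\sigma_{k+1}=(\cB_{\sigma_k,\eps})_\#\sigma_k$ satisfy
\[
\sigma_N=\rho\qquad\text{and}\qquad\max_{k\le N}\W(\sigma_k,P_{T-k\eps}\rho)\to0 .
\]
\end{corollary}

\begin{proof}
Lemma \ref{lem:exist} provides iterates $\rho_k$ of \eqref{I} with $\delta=1$ and $\rho_0=\rho$. Set $\sigma_k=\rho_{N-k}$ and apply Theorem \ref{thm:measures}.
\end{proof}

The backward problem is ill posed, and we make no claim about the iterates started exactly at $P_T\rho$.

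\subsection{Folding of the explicit step}
For $d=1$ and $\rho=\frac12(\delta_{-l}+\delta_l)$, we have $\cB_{\rho,\eps}(x)=l\tanh(lx/\eps)$. The derivative of $\Id+\delta v_\rho$ at the origin is $1+\delta-\delta l^2/\eps$, which is negative for large $l$. The limiting argument of Lemma \ref{lem:exist} shows that the same holds for smooth positive densities close to $\rho$. So for every fixed $\delta$, the explicit map can fold space, and its Jacobian can vanish. The logarithms in Theorem \ref{thm:measures} and Assumption \ref{as:step} serve to make folds rare or impossible. We do not know whether they can be removed. By Theorem \ref{thm:criterion}, the question is exactly whether the iterates can lose a positive amount of second moment in the limit.

\section*{Notations}

\begin{center}
\begin{tabular}{cl}
\hline
\textbf{Symbol} & \textbf{Meaning}\\
\hline
$p_t,\ P_t$ & Heat kernel and heat semigroup\\
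$\pi_{\rho,\eps},\ \pi_x$ & Bridge from $\rho$ to itself, and its conditional law given $X=x$\\
$\cB,\ v$ & Barycentric projection, and $v=\Id-\cB$\\
$\Sigma,\ S$ & Covariance and second moment matrix of $(Y-X)/\sqrt\eps$ given $X$\\
$D,\ V$ & $d-\E|X-Y|^2/\eps$ and $\E|v(X)|^2/\eps$\\
$\delta,\ \tau,\ N$ & Relative step, time step $\delta\eps$, and number of steps $\lfloor T/\tau\rfloor$\\
$\rho[x],\ A(x),\ s(x)$ & Empirical measure, attention matrix, and $\Tr A(x)/n$\\
$\bar D,\ \bar s$ & Sums of $\tau D$ and $\tau s$ over the steps\\
$m_q(\rho)$ & $\int(1+|x|^2)^{q/2}\,d\rho$\\
$\gamma$ & Standard Gaussian measure on $\R^{nd}$\\
\hline
\end{tabular}
\end{center}

\end{document}
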